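\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Selection problem for $N$ Vlasov--Poisson point charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ point charges $a_i>0$ move on the line according to
$\ddot x_i=\sum_j a_j\sgn(x_i-x_j)$. If several of them reach the same position with the
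same velocity, the motion has infinitely many continuations. The selection problem asks
which of them survive when a small random force is added and then sent to zero. It was
solved for $N=2$ in [Delarue, Flandoli and Vincenzi, Comm.\ Pure Appl.\ Math.,
67:1700--1736, 2014]. We prove that the zero noise limit exists for every $N$, all positive
charges and all initial states, whatever the pattern of multiple and successive collapses.
The limit is carried by finitely many solutions in which no charges stick together. For
distinct initial states and additive noise the convergence is almost sure, and the selected
solution is determined by finitely many integrals of the noise. These results extend to
Newton's equation with a convex piece-wise affine force function in any dimension, under a
non-tangency condition. For three charges we compute selection probabilities explicitly and
show that the limit laws do not form a Markov family.
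\end{abstract}

\tableofcontents

\section{Introduction, setting, and the main result}

The one-dimensional Vlasov--Poisson equation admits measure valued solutions
$\sum_i a_i\delta_{(x_i(t),\dot x_i(t))}$, $a_i>0$. In suitable units their atoms obey
\begin{equation}\label{e:VP}
\ddot x_i=\sum_{j=1}^N a_j\sgn(x_i-x_j),\quad i=1,\dots,N,\qquad \sgn 0=0.
\end{equation}
Charges that meet with different velocities pass through each other. If they meet with equal
velocities, we speak of a \emph{collapse}, and uniqueness is lost. For instance, for $N=2$ and
$a_1=a_2=\frac12$ the gap $y=x_2-x_1$ solves $\ddot y=\sgn y$. The solution
$y=\frac12(1-t)^2$, $t\le1$, can be continued by $\pm\frac12(t-t_*)_+^2$ for any
$t_*\in[1,\infty]$. Non-uniqueness caused by concentration of charge, and the effect of
various regularizations on it, were studied by \cite{MMZ94} as a model for vortex sheets.

One may try to choose a continuation by adding noise of a vanishing amplitude $\e$. For scalar
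first order equations this \emph{selection problem} goes back to \cite{BB82}, see also
\cite{DF14,PP18a}. In higher dimension, limit points of the perturbed laws are carried by
Filippov solutions \citep{BOQ09}, and finer descriptions are available for a singular
hyperplane \citep{PP18b} and for an isolated singular point of a gradient field \citep{DM19}.
Convergence cannot be taken for granted: \cite{GGS26} construct velocity fields for which
vanishing noise selects no unique limit.

For point charges, \cite{DFV14} proved that a sufficiently non-degenerate random force field
prevents collapse for every $N$. They identified the zero noise limit for exactly two
charges: these separate immediately after the collapse, and each order has probability
$\frac12$. To our knowledge, the existence of the limit has remained open for $N\ge3$. Two
new difficulties appear there. Many charges may collapse at once. Moreover, a collapse can
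turn a perturbation of order $\e$ into one of order $\e^{1/2}$, the next one into
$\e^{1/4}$, and so on, so that a later collapse is decided by a competition of several scales
with the fresh noise.

We solve the problem for all $N$. The proof uses little of the special form of \eqref{e:VP},
and we work in the following setting. Equip $\bR^d$ with a scalar product, and fix finitely
many hyperplanes $H_m=\{\ell_m=0\}$, where $\ell_m(x)=\langle n_m,x\rangle-c_m$, $|n_m|=1$.
Let $\Sigma$ be their union. The components of $\bR^d\setminus\Sigma$ are called
\emph{chambers}.

\medskip\noindent
\textbf{A}$_\Phi$: The function $\Phi\colon\bR^d\to\bR$ is convex, and on each chamber $P$
it is affine with a gradient $q_P$.

\medskip\noindent
\textbf{A}$_q$: $\langle n_m,q_P\rangle\ne0$ for all $m$ and $P$.

\medskip\noindent
We put $\Lambda=\max_P|q_P|$. For an initial state $z_0=(x_0,v_0)$ and a locally bounded
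measurable \emph{forcing} $w\colon[0,\infty)\to\bR^d$ consider
\begin{equation}\label{e:main}
x(t)=x_0+\int_0^tv(s)\,\di s,\qquad
v(t)=v_0+\int_0^tf(s)\,\di s+\e w(t),\qquad f(s)\in\partial\Phi(x(s))\ \text{a.e.},
\end{equation}
where $\partial\Phi$ is the subdifferential. We identify a solution $x$ with the path $(x,v)$
of its states. In particular, convergence of solutions always includes convergence of
velocities.

\begin{rem}\label{r:charges}
The system \eqref{e:VP} corresponds to $d=N$, $\langle x,y\rangle=\sum a_ix_iy_i$, the
hyperplanes $\{x_i=x_j\}$ and $\Phi=\sum_{i<j}a_ia_j|x_i-x_j|$. Chambers are orders of the
charges. Accelerations increase strictly from left to right, so \textbf{A}$_q$ always holds.
Like charges $e_i>0$ with arbitrary masses, $m_i\ddot x_i=e_i\sum_je_j\sgn(x_i-x_j)$, are
included as well. For them \textbf{A}$_q$ excludes finitely many hyperplanes in the space of
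masses.
\end{rem}

The \emph{collapse set} is
\[
\cC=\{(x,v)\colon \ell_m(x)=\langle n_m,v\rangle=0\text{ for some }m\}.
\]
A time $t$ with $x(t)\in\Sigma$ is a \emph{meeting time}. A solution of \eqref{e:main} with
$w=0$ is \emph{regular} if it has finitely many meeting times in each compact interval. For
\eqref{e:VP} this excludes sticking of charges. Let $\cS$ be the set of regular solutions on
$[0,\infty)$ starting from $z_0$. We show in Section \ref{s:reg} that $\cS$ is finite and
non-empty, and that its elements have altogether finitely many positive meeting times
$t_1<\dots<t_K$. Set $t_{K+1}=\infty$ and
\begin{equation}\label{e:G}
G_k(w)=\Big(\int_0^{t_1}w(s)\,\di s,\dots,\int_0^{t_k}w(s)\,\di s\Big)\in(\bR^d)^k,\qquad
0\le k\le K.
\end{equation}
We denote by $X^\e$ any solution of \eqref{e:main} driven by one of the following noises.

\medskip\noindent
\textbf{A}$_Z$: $w=Z$ is a c\`adl\`ag process such that $G_K(Z)$ has a density.

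\medskip\noindent
\textbf{A}$_\sigma$: $w=\int_0^\cdot\sigma(X^\e(s))\,\di W(s)$, where $W$ is a sequence of
independent Brownian motions, $\sigma\colon\bR^d\to L(\ell^2,\bR^d)$ is a bounded continuous
function of the position, and $\sigma\sigma^*$ is positive definite outside $\Sigma$. Here
$X^\e$ is a weak solution.

\medskip\noindent
Assumption \textbf{A}$_Z$ covers Brownian and fractional Brownian motions and stable L\'evy
processes with independent non-degenerate coordinates. Assumption \textbf{A}$_\sigma$ covers
charges in a common random force field as in \cite{DFV14}: the covariance matrix
$(Q(x_i-x_j))_{ij}$ is positive definite outside $\Sigma$ whenever $Q\neq0$ has a spectral
density.

Our main result reads as follows.

\begin{thm}\label{t:main}
Assume \emph{\textbf{A}}$_\Phi$, \emph{\textbf{A}}$_q$ and one of the following conditions:

1) $z_0\notin\cC$ and \emph{\textbf{A}}$_Z$ holds;

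2) $z_0\notin\cC$ and \emph{\textbf{A}}$_\sigma$ holds;

3) $z_0$ is arbitrary, the force is given by \eqref{e:VP}, and $X^\e$ is a weak solution
driven by a standard $N$-dimensional Brownian motion $w=W$.

\noindent
Then there are probabilities $p_\gamma$, $\gamma\in\cS$, such that
\begin{equation}\label{e:conv}
\Law X^\e\Rightarrow\sum_{\gamma\in\cS}p_\gamma\delta_\gamma,\quad\e\to0,
\end{equation}
in $D([0,\infty),\bR^{2d})$.
\end{thm}

It rests on a deterministic selection rule.

\begin{thm}\label{t:cones}
Assume \emph{\textbf{A}}$_\Phi$, \emph{\textbf{A}}$_q$ and $z_0\notin\cC$. There are disjoint
open semialgebraic cones $C_\gamma\subseteq(\bR^d)^K$, $\gamma\in\cS$, whose union has a
Lebesgue null complement, with the following property. Let $\e_n\downarrow0$, let the
forcings $w_n$ be bounded on compact intervals uniformly in $n$, and let
$G_K(w_n)\to g\in C_\gamma$. Then any corresponding solutions of \eqref{e:main} converge to
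$\gamma$ locally uniformly.
\end{thm}

Thus in case 1) the convergence is almost sure and $p_\gamma=\P(G_K(Z)\in C_\gamma)$, where
the cones do not depend on the noise. The next statement illustrates this for three charges.
In it, a regular solution is labelled by the final order of the charges from left to right.

\begin{cor}\label{c:three}
Consider \eqref{e:VP} with $N=3$, $a_i=\frac12$, and standard Brownian noise.

1) Let $x_0=(-\frac12,0,\frac12)$, $v_0=(1,0,-1)$, so that all charges collapse at $t=1$.
Define $\theta_1,\theta_2\in(0,\pi)$ by $\cot\theta_1=5/\sqrt3$ and
$\cot\theta_2=(5-4\sqrt6)/(3\sqrt3)$. Then
\begin{gather*}
p_{123}=\frac16,\qquad p_{213}=p_{132}=\frac{\theta_1}{2\pi}\approx0.053,\\
p_{231}=p_{312}=\frac{\theta_2-\theta_1}{2\pi}\approx0.316,\qquad
p_{321}=\frac56-\frac{\theta_2}{\pi}\approx0.096.
\end{gather*}

2) Let $x_0=(-\frac12,0,2)$, $v_0=(1,0,-2)$, so that binary collapses occur at $t=1$ and
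$t=2$. Then $\cS$ has four elements, and
\[
p_{231}=\frac12,\qquad p_{213}=0,\qquad
p_{123}=\frac12-p_{132}=\frac14-\frac1{2\pi}\arcsin\frac5{8\sqrt2}\approx0.177.
\]
\end{cor}

\begin{rem}
The two-particle rule cannot be applied collapse by collapse. In Corollary \ref{c:three} 2),
a crossing at $t=1$ is followed by a crossing at $t=2$ with probability one. If we restart
from the state reached at $t=\frac32$, the second crossing has probability $\frac12$. Hence
the limit laws, indexed by the initial state, do not form a Markov family, although the
perturbed laws do.
\end{rem}

\begin{rem}
That a random variable accumulated before a single collapse decides the continuation has
also been observed for three point vortices, see \cite{vortex26}. Theorem \ref{t:cones}
gives a finite dimensional rule of this kind through any succession of collapses.
\end{rem}

\begin{rem}
No uniqueness for the perturbed equation is needed in cases 1) and 2). Convexity is essential
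for our proof, and we make no claim about charges of both signs. Initial states in $\cC$ are
treated only in case 3).
\end{rem}

Let us outline the argument. Solutions depend on the forcing discontinuously, so we do not
compare solutions with equal initial states. We compare solutions with equal initial and
\emph{final positions}. By convexity this boundary value problem is Lipschitz stable, however
many collapses occur. We can therefore remove the noise from short time windows around
$t_1,\dots,t_K$, at the price of changing $v_0$ by a small multiple of $\e$. What remains is
the unperturbed motion subject to finitely many kicks. The kicks that lead to a collapse form
a semialgebraic null set, whose tangent cone at zero is again null. In all other directions
the outcome stabilizes as $\e\to0$. The scales $\e^{1/2},\e^{1/4},\dots$ never have to be
identified.

In Section \ref{s:reg} we bound the number of meeting times and describe regular solutions.
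Section \ref{s:noise} contains the stability estimate. In Section \ref{s:pass} we prove
Theorem \ref{t:cones} and Corollary \ref{c:three}. In Section \ref{s:exit} we treat a collapse
at time zero by a time-space rescaling and complete the proof of Theorem \ref{t:main}.

\section{Preliminary considerations and regular solutions}\label{s:reg}

Assumptions \textbf{A}$_\Phi$ and \textbf{A}$_q$ are in force from now on. We use the
following facts on semialgebraic sets, see \cite[Chapter 2]{BCR98} and
\cite[Chapter 4]{vdD98}. A set defined by a first order formula in polynomial equations and
inequalities is semialgebraic. It has finitely many components, all semialgebraic. A
semialgebraic subset of $\bR^n$ is null if and only if its dimension is less than $n$.
Semialgebraic maps do not increase dimension, and they preserve it if their fibres are finite.
Finally,
\begin{equation}\label{e:frontier}
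\dim(\overline Y\setminus Y)<\dim Y
\end{equation}
for each non-empty semialgebraic set $Y$.

\begin{lem}\label{l:leave}
Let $(x,v)\notin\cC$. There are $\tau,\rho>0$ and a chamber $P$ such that every Lipschitz
curve $y$ with $y(0)=x$ and $|\dot y-v|\le\Lambda\tau+\rho$ a.e.\ on $[0,\tau]$ lies in $P$
on $(0,\tau]$. The number $\tau$ may be decreased. In particular, the unforced equation has a
unique solution from $(x,v)$ on $[0,\tau]$, namely $x+vt+\frac12q_Pt^2$.
\end{lem}
\begin{proof}
Take $\tau$ and $\rho$ small. If $\ell_m(x)\ne0$, then $\ell_m(y)$ keeps the sign of
$\ell_m(x)$. Otherwise $\langle n_m,v\rangle\ne0$, and $\ell_m(y)$ has the sign of this number
on $(0,\tau]$.
\end{proof}

For \eqref{e:VP} the next lemma is obvious, since $|x_i-x_j|$ is strictly convex along a
regular solution. In general it is an analogue of the bound of \cite{Sinai78} on the number of
reflections in a polyhedral angle.

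\begin{lem}\label{l:count}
There is $n_0$ such that each regular solution, on any interval, has at most $n_0$ meeting
times.
\end{lem}
\begin{proof}
For a set $M$ of indices, let $n(M)$ be the supremum of the number of meeting times over the
regular solutions on open intervals that avoid all $H_m$, $m\notin M$. Then
$n(\emptyset)=0$. We assume that $n$ is finite on the proper subsets of $M\ne\emptyset$ and
consider such a solution $x$.

Let $\Pi$ be the orthogonal projection onto $E=\operatorname{span}\{n_m\colon m\in M\}$. The
function $u=\Pi\dot x$ is continuous and piece-wise affine. Its derivative $p$ takes values in
the finite set $Q=\{\Pi q_P\}$, and $0\notin Q$ by \textbf{A}$_q$. Suppose that at a meeting
time $t$ the solution passes from $P$ to $P'$, and let $\Delta=q_{P'}-q_P$. For $e\perp E$ and
small $|s|$ the point $x(t)+se$ belongs to $\overline P\cap\overline{P'}$. Hence
$\langle\Delta,e\rangle=0$, that is, $\Delta\in E$. Since $q_P\in\partial\Phi(x(t))$,
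monotonicity of $\partial\Phi$ gives $\langle\Delta,x(t+s)-x(t)\rangle\ge0$ for small $s>0$.
Therefore $\langle\Delta,u(t)\rangle\ge0$.

Consequently the derivative of $|u|$ jumps only upwards, and $|u|$ is convex. It vanishes at
most once because $p\ne0$. So it suffices to count meeting times in a compact interval $I$ on
which $u\ne0$. Put $\omega=u/|u|$ and $p^\perp=p-\langle p,\omega\rangle\omega$. Between
meeting times, $|\dot\omega|=|p^\perp|/|u|$ and $|u|''=|p^\perp|^2/|u|$. As
$\big||u|'\big|\le\Lambda$, we get
\begin{equation}\label{e:turn}
\int_I|p^\perp|\,|\dot\omega|\,\di t\le2\Lambda.
\end{equation}

Choose $\delta>0$ such that $\max_{m\in M}|\langle n_m,e\rangle|>\delta$ for all unit vectors
$e\in E$. Consider the balls of radius $\delta/(8\,\#Q)$ about the points $\pm p/|p|$,
$p\in Q$. Their diameters sum to at most $\delta/2$, and $|p^\perp|\ge c>0$ when $\omega$ is
outside them. Whenever $\omega$ moves to distance $\delta$ from an earlier value, it travels a
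length at least $\delta/2$ outside these balls. This contributes at least $c\delta/2$ to
\eqref{e:turn}. Hence $I$ splits into at most $1+4\Lambda/(c\delta)$ intervals, on each of
which $\omega$ stays within distance $\delta$ of its initial value. On such an interval
$\frac{\di}{\di t}\ell_m(x)=|u|\langle n_m,\omega\rangle\ne0$ for some $m\in M$. Thus $H_m$ is
met at most once, and the interior of the interval contains at most
$1+2n(M\setminus\{m\})$ meeting times. This proves $n(M)<\infty$.
\end{proof}

Let $\cR$ be the set of triples $(t,z,z')$ such that a regular solution leads from the state
$z$ to the state $z'$ in time $t\ge0$. Let $\cB$ be the set of those $z$ for which
$(t,z,z')\in\cR$ with some $t\geq0$ and $z'\in\cC$.

\begin{lem}\label{l:reg}
1. A sequence of regular solutions on a compact interval with bounded initial states has a
subsequence that converges uniformly to a regular solution.

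\noindent
2. The sets $\cR$ and $\cB$ are semialgebraic, and $\cB$ is null.

\noindent
3. For each initial state the set of regular solutions on $[0,\infty)$ is finite and
non-empty.
\end{lem}
\begin{proof}
A regular solution is determined by its initial state and the list of chambers that it
occupies between consecutive meeting times. This list has length at most $n_0+1$. Hence
finitely many regular solutions start from a given state. By time reversal, finitely many
arrive at a given state in a given time.

1. Along a subsequence the list is constant, and the initial states and the meeting times
converge. The limit consists of finitely many parabolic arcs, each lying in some
$\overline P$ and having the acceleration $q_P$. By \textbf{A}$_q$ such an arc meets each
$H_m$ at most twice. So the limit is regular.

2. There are finitely many lists. For a given list, the existence of times at which the
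corresponding arcs can be joined, each open arc lying in its chamber, is a first order
condition. Hence $\cR$ and $\cB$ are semialgebraic. The projection of
$\{(t,z,z')\in\cR\colon z'\in\cC\}$ to $[0,\infty)\times\cC$ has finite fibres. Since
$\dim\cC\le2d-2$, this set has dimension at most $2d-1$, and so has its image $\cB$.

3. Let $z\notin\cB$. By Lemma \ref{l:leave} a regular solution can be continued as long as it
avoids $\cC$, and by Lemma \ref{l:count} meeting times do not accumulate. Thus there is a
regular solution from $z$ on $[0,\infty)$. Such states are dense, and part 1 gives existence
for all states.
\end{proof}

\section{Estimates for the noise}\label{s:noise}

In this section we fix $T>0$ and denote by $\|\cdot\|_2$ the norm of $L^2([0,T],\bR^d)$. The
following energy argument is classical for second order equations with monotone operators,
see \cite[Chapter V]{Barbu76}.

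\begin{lem}\label{l:bvp}
Let $w$ and $\tilde w$ be bounded and measurable on $[0,T]$. Equation \eqref{e:main} has a
solution. For each solution $x$ there is a solution $\tilde x$ with the forcing $\tilde w$ and
some initial state $(x_0,\tilde v_0)$ such that $\tilde x(T)=x(T)$ and
\begin{equation}\label{e:energy}
\|\tilde v-v\|_2\le\e\|\tilde w-w\|_2 .
\end{equation}
\end{lem}
\begin{proof}
Let $\Phi_n$ be mollifications of $\Phi$. They are smooth and convex,
$|\nabla\Phi_n|\le\Lambda$, and $\Phi_n\to\Phi$ uniformly. The convex coercive functional
\[
\int_0^T\Big(\frac12|\dot y-\e\tilde w|^2+\Phi_n(y)\Big)\,\di t
\]
has a minimizer $y_n$ among the $H^1$ curves from $x_0$ to $x(T)$. Its Euler--Lagrange
equation is \eqref{e:main} with the forcing $\tilde w$, the force $f_n=\nabla\Phi_n(y_n)$ and
some constant $\tilde v_{0,n}$ in place of $v_0$. These constants are bounded because the end
points are fixed. Along a subsequence they converge, the positions $y_n$ converge uniformly to
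some $\tilde x$, and $f_n\to\tilde f$ weakly in $L^2$. The inequalities
$\Phi_n(\zeta)\ge\Phi_n(y_n)+\langle f_n,\zeta-y_n\rangle$, $\zeta\in\bR^d$, pass to the limit
and yield $\tilde f\in\partial\Phi(\tilde x)$ a.e. The same limit procedure applied to the
initial value problems for $\Phi_n$ proves the first assertion.

The function
\begin{equation}\label{e:phi}
\varphi=\tilde v-v-\e(\tilde w-w)=\tilde v_0-v_0+\int_0^\cdot(\tilde f-f)\,\di s
\end{equation}
is $2\Lambda$-Lipschitz, and $\tilde x-x$ vanishes at $0$ and $T$. Integration by parts and
monotonicity give
\[
\int_0^T\langle\varphi,\tilde v-v\rangle\,\di t
=-\int_0^T\langle\tilde f-f,\tilde x-x\rangle\,\di t\le0 ,
\]
and \eqref{e:energy} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{cor}\label{c:bvp}
Let $z_0\notin\cC$, and let $\tau<T$ be as in Lemma \ref{l:leave}. Assume that
$|w|,|\tilde w|\le R$ and $w=\tilde w$ on $[0,\tau]$. Then
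$\sup_{[0,T]}(|\tilde x-x|+|\tilde v-v|)\to0$ as $\e\to0$, and for small $\e$
\begin{equation}\label{e:v0}
|\tilde v_0-v_0|\le\e\,\tau^{-1/2}\|\tilde w-w\|_2 .
\end{equation}
Both assertions hold uniformly in $w$, $\tilde w$ and the choice of solutions.
\end{cor}
\begin{proof}
By \eqref{e:energy}, $\|\varphi\|_2\le4\e R\sqrt T$. Being $2\Lambda$-Lipschitz, $\varphi$
tends to zero uniformly. This proves the first assertion and shows that
$\tilde v_0\to v_0$. By Lemma \ref{l:leave}, for small $\e$ both solutions lie in the same
chamber on $(0,\tau]$. There $\tilde v-v=\tilde v_0-v_0$, and \eqref{e:energy} gives
\eqref{e:v0}.
\end{proof}

\section{Passage through the collapse set}\label{s:pass}

Throughout this section $z_0\notin\cC$. Fix $k\in\{1,\dots,K\}$ and times
\[
0=s_0<\tau<s_1<t_1<s_2<\dots<s_k<t_k<s_{k+1}=T<t_{k+1},
\]
with $\tau$ as in Lemma \ref{l:leave}. Let $\cS_T$ be the set of restrictions of the elements
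of $\cS$ to $[0,T]$. For $\lambda=(g,u)\in(\bR^d)^k\times(\bR^d)^k$ put
\[
A_\lambda(t)=0\ \text{ on }[0,s_1],\qquad
A_\lambda(t)=g_j+u_j(t-t_j)\ \text{ on }[s_j,s_{j+1}],\quad 1\le j\le k,
\]
with one-sided values at the points $s_j$. A \emph{$\lambda$-chain} is a function $\xi$ on
$[0,T]$ that starts from $z_0$, is a regular solution on each $[s_j,s_{j+1}]$, and is such
that $\xi-A_\lambda$ is continuously differentiable. In other words, at time $s_j$ its state
receives a kick $\kappa_j\in\bR^{2d}$ equal to the jump of $(A_\lambda,\dot A_\lambda)$. The
map $\lambda\mapsto(\kappa_1,\dots,\kappa_k)$ is a linear bijection. Chains exist by Lemma
\ref{l:reg}, and the $0$-chains are the elements of $\cS_T$.

\begin{lem}\label{l:chain}
There is a closed semialgebraic null cone $B_0\subset\bR^{2dk}$ with the following property.
For each $\lambda\notin B_0$ there are $\eta>0$ and $\gamma(\lambda)\in\cS_T$ such that for
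$0<\e<\eta$ and $|\lambda'-\lambda|<\eta$ the $\e\lambda'$-chain is unique and avoids $\cC$.
As $\e\to0$, it converges to $\gamma(\lambda)$ uniformly on $[0,T]$ and uniformly in
$\lambda'$.
\end{lem}
\begin{proof}
Let $B$ be the set of those $\lambda$ for which some $\lambda$-chain meets $\cC$. It is
semialgebraic because $\cR$ is. A chain does not meet $\cC$ on $[0,s_1]$. Given
$\kappa_1,\dots,\kappa_{j-1}$, only finitely many states are possible just before $s_j$. So if
a chain meets $\cC$ on $[s_j,s_{j+1}]$, then $\kappa_j$ belongs to one of finitely many
translates of $\cB$. By Fubini's theorem, $B$ is null.

Let $Y=\{(\e,\lambda)\colon\e>0,\ \e\lambda\in B\}$ and
$B_0=\{\lambda\colon(0,\lambda)\in\overline Y\}$. Then $B_0$ is a closed semialgebraic cone.
We have $\dim Y\le2dk$ and $\{0\}\times B_0\subseteq\overline Y\setminus Y$, so $B_0$ is null
by \eqref{e:frontier}.

Let $\lambda\notin B_0$. For small $\eta$ the connected set
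$D=\{\e\lambda'\colon0<\e<\eta,\ |\lambda'-\lambda|<\eta\}$ does not intersect $B$. For a
parameter in $D$ the chain avoids $\cC$, and hence it is unique by Lemma \ref{l:leave}. By
part 1 of Lemma \ref{l:reg} it depends continuously on the parameter, and its uniform distance
from $\cS_T$ tends to zero with the parameter. Take disjoint balls about the finitely many
elements of $\cS_T$. After $\eta$ is decreased, all the chains with parameters in $D$ lie in
their union. Since $D$ is connected, they lie in one ball. Its centre is $\gamma(\lambda)$.
\end{proof}

The next theorem contains Theorem \ref{t:cones} and shows in addition that the selection is
non-anticipating.

\begin{thm}\label{t:k}
For each $k\in\{0,\dots,K\}$ there are an open semialgebraic cone $U_k\subseteq(\bR^d)^k$
with a null complement and a locally constant map $\Gamma_k\colon U_k\to\cS$ with the
following property. Let $\e_n\downarrow0$, let $w_n$ be bounded on compact intervals uniformly
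in $n$, and let $G_k(w_n)\to g\in U_k$. Then any corresponding solutions $x_n$ converge to
$\Gamma_k(g)$ uniformly on each bounded interval $[0,T']$, $T'\le t_{k+1}$.
\end{thm}
\begin{proof}
Suppose that $x_n\to\gamma\in\cS$ on $[0,T]$ for some $T>0$, and that $\gamma$ avoids $\Sigma$
on $[T,t_{k+1})$. As long as $x_n$ and $\gamma$ lie in the same chamber their forces agree.
Hence the convergence extends to compact subsets of $[0,t_{k+1})$. If $t_{k+1}<\infty$, it
extends to $[0,t_{k+1}]$ because the forces are bounded. Together with Lemma \ref{l:leave}
this settles the case $k=0$, in which $U_0$ is a point. For $k\ge1$ it allows us to work on
$[0,T]$.

Let $U_k$ be the set of those $g$ for which $\lambda=(g,u)\notin B_0$ with some $u$. It is an
open semialgebraic cone, and its complement is null by Fubini's theorem. Fix such a $\lambda$,
take $\eta$ and $\gamma=\gamma(\lambda)$ from Lemma \ref{l:chain}, and let $R$ bound all
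$|u_j|$ and all $|w_n|$ on $[0,T]$. We prove that $x_n\to\gamma$. The index $n$ is omitted.

\emph{Step 1. Removal of the noise near the meeting times.} Let $\delta>0$ be so small that
$[t_j-2\delta,t_j+2\delta]\subset(s_j,s_{j+1})$ for all $j$, and put
$J_j=(t_j-\delta,t_j+\delta)$. Let $h=\int_0^\cdot w\,\di s$. Define a continuous function
$\tilde h$ by
\[
\tilde h(t)=h(t_j)+u_j(t-t_j)\ \text{ on }J_j,\qquad
\tilde h(t)=h(t)\ \text{ if }\min_j|t-t_j|\ge2\delta,
\]
and by affine interpolation elsewhere. Its derivative $\tilde w$ satisfies $|\tilde w|\le3R$
and $\|\tilde w-w\|_2\le8R\sqrt{k\delta}$. Let $\tilde x$ be given by Lemma \ref{l:bvp}. By
Corollary \ref{c:bvp} it suffices to prove that $\tilde x\to\gamma$. The same corollary shows
that for large $n$
\[
\tilde v_0=v_0+\e b,\qquad|b|\le8R\sqrt{k\delta/\tau}.
\]
Put $\hat h(t)=\tilde h(t)+tb$ and $\hat w=\tilde w+b$. Then $\tilde x$ solves \eqref{e:main}
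with the original initial state $z_0$ and the forcing $\hat w$. On each $J_j$ we have
$\hat h=A_{\lambda'}$, where
\[
\lambda'=(g',u'),\qquad g_j'=h(t_j)+t_jb,\qquad u_j'=u_j+b .
\]
Since $h(t_j)\to g_j$, we can fix $\delta$, independently of $n$, such that
$|\lambda'-\lambda|<\eta$ for all large $n$.

\emph{Step 2. Identification of $\tilde x$.} Let $\xi$ be the $\e\lambda'$-chain, and set
\[
\bar x=\xi-\e A_{\lambda'}+\e\hat h .
\]
By Lemma \ref{l:chain}, both $\xi$ and $\bar x$ converge to $\gamma$. The curve $\bar x$
satisfies the two integral equations in \eqref{e:main} with the forcing $\hat w$ and the force
$\nabla\Phi(\xi)$. On each $J_j$ we have $\bar x=\xi$. On the compact set
$[\tau,T]\setminus\bigcup_jJ_j$ the curve $\gamma$ keeps a positive distance from $\Sigma$, so
there $\bar x$ and $\xi$ lie in the same chamber for large $n$. The same holds on $(0,\tau]$ by
Lemma \ref{l:leave}. Hence $\bar x$ solves the same initial value problem as $\tilde x$.

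We claim that $\tilde x=\bar x$ for large $n$. By Lemma \ref{l:leave} they coincide on
$[0,\tau]$. Let $[0,t^*]$ be the maximal interval of coincidence, and suppose $t^*<T$. If
$t^*\notin\bigcup_jJ_j$, then $\bar x(t^*)\notin\Sigma$, and both forces equal the same
constant near $t^*$. If $t^*\in J_j$, then $\hat w$ is constant near $t^*$, so both curves
solve the unforced equation there. Their common state at $t^*$ is a state of $\xi$, which is
not in $\cC$, and Lemma \ref{l:leave} applies. In both cases the curves coincide beyond $t^*$.
This contradiction proves the claim, and hence $x_n\to\gamma(g,u)$.

\emph{Step 3. Definition of $\Gamma_k$.} Each $g$ equals $G_k(w)$ for some bounded $w$, and
solutions with this forcing exist. They cannot have two limits, so $\gamma(g,u)$ does not
depend on $u$. By Lemma \ref{l:chain} it is locally constant in $g$. Fix an extension in $\cS$
of each element of $\cS_T$, and let $\Gamma_k(g)$ be the extension of $\gamma(g,u)$.
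\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cones}]
Put $C_\gamma=\Gamma_K^{-1}(\gamma)$. This is a union of components of $U_K$, and hence an
open semialgebraic cone.
\end{proof}

We record a probabilistic form of Theorem \ref{t:k}. Let $\|\cdot\|_{T'}$ denote the supremum
norm on $[0,T']$.

\begin{cor}\label{c:prob}
Suppose that on an event $\Omega_\e$ the process $X^\e$ solves \eqref{e:main} with a random
forcing $w^\e$, and that $\mathbf 1_{\Omega_\e}\|w^\e\|_{T'}$ is tight for each $T'$. Let
$G^\e$ be random vectors whose law has a density and does not depend on $\e$. If
$\mathbf 1_{\Omega_\e}(G_k(w^\e)-G^\e)\to0$ in probability, then
\[
\mathbf 1_{\Omega_\e}\|X^\e-\Gamma_k(G^\e)\|_{T'}\to0\quad\text{in probability}
\]
for each finite $T'\le t_{k+1}$.
\end{cor}
\begin{proof}
Outside an event of arbitrarily small probability, $w^\e$ is bounded by a constant on a
sufficiently long interval, $G^\e$ lies in a fixed compact subset of $U_k$, and
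$|G_k(w^\e)-G^\e|\le\delta_\e$ for some deterministic $\delta_\e\to0$. Under these constraints
the convergence is uniform, since otherwise a subsequence would contradict Theorem \ref{t:k}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:three}]
By Theorem \ref{t:cones}, we can find the cones up to null sets by using forcings that vanish
near the meeting times. From left to right the accelerations are $-1,0,1$. Where the forcing
vanishes, the left and the right gap satisfy $\ddot y_1=\ddot y_2=1$ between crossings. When
the two left charges cross, $(\dot y_1,\dot y_2)$ is replaced by
$(-\dot y_1,\dot y_1+\dot y_2)$, and symmetrically for the right pair.

1) Here $K=1$. Let $\alpha$ and $\beta$ be the second minus the first, and the third minus the
second, coordinate of $g\in\bR^3$. Near $t=1$ and before the first crossing,
\[
y_1=\tfrac12(t-1)^2+\e\alpha,\qquad y_2=\tfrac12(t-1)^2+\e\beta .
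\]
There is no crossing if $\alpha,\beta>0$. By symmetry it remains to consider
$\alpha<\min(0,\beta)$. Put $\mu=\beta/|\alpha|>-1$, and measure time in units of
$\sqrt{2\e|\alpha|}$ and length in units of $2\e|\alpha|$. Just after the first crossing,
$y_1=0$, $\dot y_1=1$, $2y_2=1+\mu$ and $\dot y_2=-2$. A second crossing occurs if $\mu<3$, and
does not if $\mu>3$. Just after it, with $r=\sqrt{3-\mu}$, we have $2y_1=(3-r)^2-1$ and
$\dot y_1=3-2r$. Apart from the borderline case, a third crossing occurs exactly if
$\dot y_1<0$ and $\dot y_1^2>2y_1$. This means $r>1+\sqrt{2/3}$, that is,
$\mu<(4-2\sqrt6)/3$. No pair crosses twice.

For Brownian noise, $\alpha$ and $\beta$ are centred Gaussian with equal variances and
correlation $-\frac12$. Hence $(\alpha,\beta)$ is a positive multiple of
$(-\sin\theta,\sin(\theta+\frac\pi3))$, where $\theta$ is uniform on $(0,2\pi)$. The case
considered is $0<\theta<\frac{5\pi}6$, and $\mu=\frac12+\frac{\sqrt3}2\cot\theta$. The two
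thresholds for $\mu$ correspond to $\theta_1$ and $\theta_2$, and the formulae follow.

2) Here $t_1=1$, $t_2=2$. With $h=\int_0^\cdot w\,\di s$ put $\alpha=h_2(1)-h_1(1)$ and
$\beta=h_3(2)-h_2(2)$. If $\alpha>0$, there is no crossing near $t=1$, and
$y_2=\frac12(t-2)^2+\e\beta$ near $t=2$ until it vanishes. The final order is $123$ for
$\beta>0$ and $132$ for $\beta<0$. If $\alpha<0$, charge $1$ takes the middle place with the
velocity $r=\sqrt{2\e|\alpha|}$. Then $y_2=\frac12(t-2)^2-r(t-1)+O(\e)$ near $t=2$ until it
vanishes. For small $\e$ a second crossing follows, and the final order is $231$. For Brownian
noise, $\alpha$ and $\beta$ have variances $\frac23$ and $\frac{16}3$ and covariance
$-\frac56$. It remains to apply the formula for the probability of a Gaussian quadrant.
\end{proof}

\section{Exit from an initial collapse. Proof of the main result}\label{s:exit}

We first prepare case 3). Write $i\sim j$ if the charges $i$ and $j$ have the same initial
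position and velocity. As in Lemma \ref{l:leave}, choose $\tau,\rho>0$ and signs $s_{ij}$,
$i\not\sim j$, such that $\sgn(y_i-y_j)=s_{ij}$ on $(0,\tau]$ for each curve $y$ from $x_0$
with $|\dot y-v_0|\le\Lambda\tau+\rho$. A chamber $P$ is \emph{admissible} if it has these
signs. The coordinates of $q_P$ are in the order $P$. So for an admissible $P$ the curve
\[
\gamma_P(t)=x_0+v_0t+\tfrac12q_Pt^2
\]
lies in $P$ on $(0,\tau]$.

We use the technique applied to scalar equations by \cite{PP18a} and \cite{PavPil20}: a
time-space rescaling leads to an equation without $\e$, in which the drift eventually
dominates the noise. Put
\[
Y(t)=\e^{-4}\big(X^\e(\e^2t)-x_0-\e^2tv_0\big),\qquad B(t)=\e^{-1}W(\e^2t).
\]
Until $\e^2t$ reaches $\tau\wedge\inf\{s\colon\e|W(s)|\ge\rho\}$, this process solves
\begin{equation}\label{e:model}
\di\dot Y_i=\Big(\sum_{j\sim i}a_j\sgn(Y_i-Y_j)+\sum_{j\not\sim i}a_js_{ij}\Big)\di t+\di B_i,
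\qquad Y(0)=\dot Y(0)=0 .
\end{equation}
The drift is bounded. By Girsanov's theorem, \eqref{e:model} has a weak solution on
$[0,\infty)$, and its law is unique, also up to the above stopping time.

\begin{lem}\label{l:escape}
Almost surely, the solution of \eqref{e:model} satisfies $Y_i(t)\ne Y_j(t)$ for all distinct
$i\sim j$ and all sufficiently large $t$.
\end{lem}
\begin{proof}
Let $y=Y_i-Y_j$, $\beta=B_i-B_j$, $c=a_i+a_j$ and $L=2\sum_la_l$. The second sum in
\eqref{e:model} is the same for $i$ and $j$. Hence $\di\dot y=b\,\di t+\di\beta$, where
$|b|\le L$, and $b\sgn y\ge c$ if $y\ne0$.

Let $S$ be a stopping time with $y(S)=0$ on $\{S<\infty\}$. By symmetry we may assume
$\dot y(S)\ge0$. With a conditional probability $p>0$ that does not depend on the past,
\[
\beta(S+t)-\beta(S)\ge
\begin{cases}
-1,&0\le t\le\frac12,\\
2L+2,&\frac12\le t\le1,\\
L+1-c(t-1),&t\ge1 .
\end{cases}
\]
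On this event $\dot y\ge-1-L/2$ on the first half of $[S,S+1]$ and $\dot y\ge L+2$ on the
second half, so $y(S+1)>0$. Afterwards, as long as $y>0$,
\[
\dot y(S+t)\ge-L+c(t-1)+L+1-c(t-1)=1 .
\]
Thus $y$ has no zero in $[S+1,\infty)$. Let $S_0=0$ and
$S_{n+1}=\inf\{t\ge S_n+1\colon y(t)=0\}$. Then $\P(S_n<\infty)\le(1-p)^n$, which proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
1) Almost surely $G_K(Z)$ belongs to one of the cones $C_\gamma$, and Theorem \ref{t:cones}
applies path by path.

2) Let $w^\e=\int_0^\cdot\sigma(X^\e)\,\di W$. Its supremum norms on compact intervals are
tight, since $\sigma$ is bounded. We construct $\cS$-valued measurable functions
$\gamma^0,\dots,\gamma^K$ of $W$, independent of $\e$, such that
\begin{equation}\label{e:ind}
\|X^\e-\gamma^k\|_{T'}\to0\quad\text{in probability for each finite }T'\le t_{k+1}.
\end{equation}
For $k=0$ this follows from Corollary \ref{c:prob}. Assume it for $k-1$. For $\gamma\in\cS$
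put $w^\gamma=\int_0^\cdot\sigma(\gamma)\,\di W$. The vector $G_k(w^\gamma)$ is Gaussian, and
its scalar product with $(e_1,\dots,e_k)\ne0$ has the variance
\[
\int_0^{t_k}\Big|\sigma^*(\gamma(s))\sum_{j=1}^k(t_j-s)_+e_j\Big|^2\di s>0,
\]
because $\gamma$ has finitely many meeting times. So $G_k(w^\gamma)$ has a density. On the
event $\{\gamma^{k-1}=\gamma\}$, the quadratic variation at time $t_k$ of the martingale
$M=w^\e-w^\gamma$ tends to zero in probability, by continuity of $\sigma$. The inequality
\[
\P\big(\|M\|_{t_k}>r,\ \operatorname{tr}\langle M\rangle_{t_k}\le\theta\big)\le\theta/r^2,
\qquad r,\theta>0,
\]
shows that $G_k(w^\e)-G_k(w^\gamma)\to0$ in probability on this event. By Corollary
\ref{c:prob}, \eqref{e:ind} holds with $\gamma^k:=\Gamma_k(G_k(w^\gamma))$ on
$\{\gamma^{k-1}=\gamma\}$. Taking $k=K$ gives \eqref{e:conv} with
$p_\gamma=\P(\gamma^K=\gamma)$.

3) For $n\geq1$ and an admissible $P$, let $r_{n,P}$ be the probability that, for all
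$t\ge n$, the coordinates of the solution of \eqref{e:model} are in the order $P$ within each
class of $\sim$. Then $r_{n,P}\uparrow r_P$ as $n\to\infty$, and by Lemma \ref{l:escape}
\[
\delta_n:=1-\sum_Pr_{n,P}\to0 .
\]
Consider the events
\[
\Omega_{\e,P}=\{X^\e(t)\in P\text{ for all }t\in[\e^2n,\tau]\}\subseteq
\Omega'_{\e,P}=\{X^\e(\e^2n)\in P\}.
\]
Since $\P(\e\|W\|_\tau\ge\rho)\to0$, the rescaling yields $\P(\Omega_{\e,P})\to r_{n,P}$ as
$\e\to0$. On $\Omega_{\e,P}$ the force equals $q_P$ on $[\e^2n,\tau]$. Hence, for $t\le\tau$,
\begin{equation}\label{e:start}
X^\e(t)=\gamma_P(t)+\e\int_0^tW\,\di s+O(n\e^2),\qquad
\dot X^\e(t)=\dot\gamma_P(t)+\e W(t)+O(n\e^2).
\end{equation}

We restart at time $\tau/2$ from the state of $\gamma_P$, which is not in $\cC$. On
$[\tau/2,\tau]$ replace the position $X^\e(t)$ by
$\gamma_P(t)+(2t/\tau-1)(X^\e(\tau)-\gamma_P(\tau))$. On $\Omega_{\e,P}$, up to an event of
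vanishing probability, this curve stays in $P$. The modified process then solves the restarted
equation \eqref{e:main} with the forcing
\[
w^\e(t)=\frac2{\e\tau}\big(X^\e(\tau)-\gamma_P(\tau)\big),\quad t<\tau,\qquad
w^\e(t)=W(t)+O(n\e),\quad t\ge\tau .
\]
By \eqref{e:start} this forcing is tight, and
$\int_{\tau/2}^tw^\e\,\di s=\int_0^tW\,\di s+O(n\e)$ for each fixed $t\ge\tau$.

Let $\Gamma^P$ be the map $\Gamma_K$ of the restarted problem, its values being extended by
$\gamma_P$ to $[0,\tau/2]$. Let $G^\e_P$ be the vector of the integrals
$\int_0^t(W(\e^2n+s)-W(\e^2n))\,\di s$, where $t>\tau$ runs through the meeting times of that
problem. This vector is independent of $\Omega'_{\e,P}$. Its law is a non-degenerate Gaussian
law that depends neither on $\e$ nor on $n$. Put $\nu_P=\Law\Gamma^P(G_P^\e)$; this is a
probability measure on $\cS$. By Corollary \ref{c:prob} and \eqref{e:start},
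\[
\mathbf 1_{\Omega_{\e,P}}\|X^\e-\Gamma^P(G^\e_P)\|_{T'}\to0\quad
\text{in probability for each }T'.
\]

Let $F$ be a continuous function on $D([0,\infty),\bR^{2d})$ with $|F|\le1$. The events
$\Omega'_{\e,P}$ are disjoint, and the probability of $\bigcup_P\Omega_{\e,P}$ tends to
$1-\delta_n$. Using the independence, we obtain
\[
\limsup_{\e\to0}\Big|\E F(X^\e)-\sum_P\P(\Omega'_{\e,P})\int F\,\di\nu_P\Big|\le2\delta_n,
\qquad
\limsup_{\e\to0}\sum_P|\P(\Omega'_{\e,P})-r_P|\le2\delta_n .
\]
Letting $n\to\infty$ gives $\Law X^\e\Rightarrow\sum_Pr_P\nu_P$, which is \eqref{e:conv}.
\end{proof}

\end{document}
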